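\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{8pt}}{\hfill$\Box$\par\bigskip}
\newcommand{\Ri}{{\bf R}}
\newcommand{\divv}{\mathop{\rm div}}
\newcommand{\dG}{d_\Gamma}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Hardy criterion}\\[2mm]
{\Large\bf for self-adjointness of diffusion operators}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}\quad
Let $\Omega$ be a domain in $\Ri^d$, let $\dG$ be the distance to its boundary
and let $H=-\divv(C\nabla)$ be a symmetric diffusion operator with
$C\sim c\,\dG^{\,\delta}I$ as $\dG\to0$.
Robinson proved that $H$ is essentially self-adjoint on $C_c^\infty(\Omega)$ if
the constant $b_\delta$ in the weighted Hardy inequality on thin boundary layers
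exceeds $(2-\delta)/2$.
We give a short, self-contained proof of this theorem in its full generality.
The proof rests on one chain of inequalities for the test function
$((\dG\wedge r)^a-\varepsilon(1+|x|))_+$, followed by the limit $\varepsilon\to0$.
\end{quote}

\noindent AMS Subject Classification: 31C25, 35J70, 47B25.

\noindent Keywords: Essential self-adjointness, degenerate diffusion, boundary Hardy constant.

\section{Introduction}\label{S1}

Let $\Omega\neq\Ri^d$ be a domain in $\Ri^d$, bounded or not, with boundary
$\Gamma$. Write $\dG$ for the Euclidean distance to $\Gamma$ and
$\Gamma_r=\{x\in\Omega:\dG(x)<r\}$.
We study the operator $H=-\divv(C\nabla)$ on $L_2(\Omega)$ with domain
$C_c^\infty(\Omega)$.
Throughout, the matrix $C(x)$ is real, symmetric and positive definite at each
point of $\Omega$, its entries are locally Lipschitz, and $C\leq\nu I$ for a
constant $\nu$.

Two hypotheses are made near the boundary.
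The first is that $C$ degenerates to order $\delta\geq0$, in the sense that
\begin{equation}\label{easym}
\lim_{r\to0}\;\sup_{x\in\Gamma_r}\|\dG(x)^{-\delta}C(x)-c(x)I\|=0\;,
\end{equation}
where $c$ is a bounded Lipschitz function with a strictly positive lower bound
on some layer $\Gamma_{r_0}$.
The second is that for some $r>0$ and $b>0$ one has the weighted Hardy inequality
\begin{equation}\label{ehardy}
b\,\|\dG^{\,\delta/2-1}\psi\|_2\leq\|\dG^{\,\delta/2}\,\nabla\psi\|_2
\qquad\mbox{for all }\psi\in C_c^\infty(\Gamma_r)\;.
\end{equation}
The boundary Hardy constant $b_\delta$ is the supremum of those $b$ for which
(\ref{ehardy}) holds with some $r>0$.
The main theorem of Robinson's paper \cite{Rob}, Theorem~5.2, states that $H$ is
essentially self-adjoint if $(2-\delta)/2<b_\delta$.
No regularity of $\Gamma$ is required.
Our purpose is to give a simpler proof.

Robinson's argument builds on Agmon's estimates \cite{Agm} in the form developed
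by Nenciu and Nenciu \cite{NN1,NN2}.
It uses an exponential weight with a doubly logarithmic exponent, a dyadic
sequence of cut-offs and the divergence of the harmonic series.
Separate arguments deal with infinity and with the interior of the domain.
The later paper \cite{NN3}, on anisotropic operators in bounded $C^2$-domains,
retains the dyadic scheme.
The simplest related proof known to us is that of Colin de Verdi\`ere and Truc
\cite{CT}, Section~4.1, for magnetic Laplacians on domains with compact
boundary; see \cite{MT,PRS} for extensions to manifolds.
They test with a piecewise linear function of the distance to the boundary and
show that the errors from an inner and an outer shell tend to zero.

The present proof has two steps.
First, as in \cite{CT}, one looks for a weight $w$, vanishing at $\Gamma$, for
which the Hardy term cancels the gradient term in the usual localization identity.
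We make $w$ compactly supported by subtracting $\varepsilon(1+|x|)$ and taking
the positive part.
This cuts off the boundary and infinity together, and it increases the gradient
by at most $\varepsilon$, so there are no shells to estimate.
Secondly, the required Hardy bound for $w=(\dG\wedge r)^a$ comes from applying
(\ref{ehardy}) to a single product $\theta\psi$.
The multiplier $\theta$ both localizes to the boundary layer and accounts for
the profile $c$.

Section~\ref{S2} recalls the classical identity, with a proof.
The two steps occupy Sections~\ref{S3} and~\ref{S4}, and Section~\ref{S5}
compares the argument with its predecessors.
No result of the papers just cited is assumed.

\section{Preliminaries}\label{S2}

The operator $H$ is symmetric and positive.
Hence it is essentially self-adjoint if $\ker(\lambda I+H^*)=\{0\}$ for one
$\lambda>0$ (\cite{RS}, Theorem~X.26).
Since $H$ commutes with complex conjugation it suffices to consider real functions.

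A subscript $c$ on a function space indicates compact support.
For $v\in\Ri^d$ and $\psi\in W^{1,2}_c(\Omega)$ set
\[
|v|_C=(v\cdot Cv)^{1/2}\;,\qquad h(\psi)=\int_\Omega|\nabla\psi|_C^2\;.
\]
At each point $|\cdot|_C$ is a norm and $|v|_C\leq\nu^{1/2}|v|$.
Recall that $|\nabla\dG|\leq1$ and that, for locally Lipschitz $u$, one has
$\nabla u_+=1_{\{u>0\}}\nabla u$ almost everywhere.

\begin{lemma}\label{lid}
If $\lambda>0$ and $\varphi\in\ker(\lambda I+H^*)$ then
$\varphi\in W^{1,2}_{\rm loc}(\Omega)$ and
\begin{equation}\label{eid}
\lambda\,\|\eta\varphi\|_2^2+h(\eta\varphi)=\|\,|\nabla\eta|_C\,\varphi\|_2^2
\end{equation}
for all $\eta\in W^{1,\infty}_c(\Omega)$.
\end{lemma}

This identity goes back at least to Wienholtz \cite{Wie} and is the starting
point of all the proofs mentioned above.
The regularity statement is usually quoted as standard.
For completeness we deduce it from the textbook interior estimate
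(\cite{GT}, Theorem~8.8): if $C$ is Lipschitz and uniformly elliptic on a ball $B$,
$v\in W^{1,2}(B)$ and $\divv(C\nabla v)\in L_2(B)$, then $v\in W^{2,2}_{\rm loc}(B)$.

\medskip

\begin{proof}
Let $B$ be a ball with closure in $\Omega$ and fix $\xi\in C_c^\infty(B)$.
Given $f\in C_c^\infty(B)$, the Lax--Milgram lemma provides $v\in W^{1,2}_0(B)$
with $-\divv(C\nabla v)=\partial_kf$ and $\|v\|_{W^{1,2}}\leq K_B\|f\|_2$.
Then $\xi v\in W^{2,2}_c(B)$.
By mollification it is an admissible test function in the equation for $\varphi$,
so
\[
-\lambda\,(\varphi,\xi v)
=(\varphi,\;\xi\,\partial_kf-2\,\nabla\xi\cdot C\nabla v+v\,H\xi)\;.
\]
Thus $|(\xi\varphi,\partial_kf)|$ is bounded by a constant multiple of $\|f\|_2$,
for each $k$, and $\xi\varphi\in W^{1,2}(B)$.

Integration by parts and mollification now give
$\lambda(\varphi,\psi)+\int_\Omega\nabla\psi\cdot C\nabla\varphi=0$ for all
$\psi\in W^{1,2}_c(\Omega)$.
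Take $\psi=\eta^2\varphi$ and use
$\nabla(\eta^2\varphi)\cdot C\nabla\varphi
=|\nabla(\eta\varphi)|_C^2-|\nabla\eta|_C^2\,\varphi^2$.
\end{proof}

\section{A prototypical criterion}\label{S3}

The first step uses neither (\ref{easym}) nor (\ref{ehardy}).

\begin{prop}\label{pcrit}
Let $w$ be a strictly positive, bounded, locally Lipschitz function on $\Omega$
with $\sup_{\Gamma_s}w\to0$ as $s\to0$.
Assume that $g=|\nabla w|_C$ is bounded and that there is a $\mu\geq0$ such that
\begin{equation}\label{eweak}
\|g\,w^{-1}\psi\|_2^2\leq h(\psi)+\mu\,\|\psi\|_2^2
\end{equation}
for all $\psi\in W^{1,2}_c(\Omega)$.

Then $H$ is essentially self-adjoint.
\end{prop}

\begin{proof}
Set $\lambda=\mu+1$ and let $\varphi\in\ker(\lambda I+H^*)$.
For $\varepsilon>0$ define
\[
\eta_\varepsilon(x)=\big(w(x)-\varepsilon(1+|x|)\big)_+\;.
\]
Where $\eta_\varepsilon>0$ one has $w>\varepsilon$ and $|x|<\|w\|_\infty/\varepsilon$.
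These bounds keep $x$ away from $\Gamma$ and from infinity, so
$\eta_\varepsilon\in W^{1,\infty}_c(\Omega)$.
Moreover $|\nabla\eta_\varepsilon|_C\leq g+\varepsilon\nu^{1/2}$.
Therefore (\ref{eweak}) and (\ref{eid}) give
\[
\|\eta_\varepsilon\varphi\|_2^2+\|g\,w^{-1}\eta_\varepsilon\varphi\|_2^2
\leq\lambda\,\|\eta_\varepsilon\varphi\|_2^2+h(\eta_\varepsilon\varphi)
\leq\big(\|g\varphi\|_2+\varepsilon\nu^{1/2}\|\varphi\|_2\big)^2\;.
\]
As $\varepsilon\downarrow0$ the $\eta_\varepsilon$ increase to $w$.
By monotone convergence
\[
\|w\varphi\|_2^2+\|g\varphi\|_2^2\leq\|g\varphi\|_2^2\;.
\]
But $\|g\varphi\|_2<\infty$ because $g$ is bounded.
Hence $w\varphi=0$, and so $\varphi=0$.
\end{proof}

We do not claim that the criterion itself is new.
For $C=I$, $w=\dG\wedge1$ and compact $\Gamma$ it is the non-magnetic case of
the criterion in \cite{CT}.
With $\log w$ as the Agmon exponent it is close to the scheme of \cite{NN3},
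Section~4.
To our recollection conditions of the same form, written in terms of $-\log w$,
also occur in Brusentsev's theory of correcting potentials \cite{Bru}.
Test functions obtained by taking positive parts have long been used in the work
descending from \cite{Wie}.

\section{The main theorem}\label{S4}

It remains to choose the weight.

\begin{thm}[Robinson]\label{tmain}
Let $\delta\geq0$.
Assume that $C$ satisfies $(\ref{easym})$ and that the Hardy inequality
$(\ref{ehardy})$ holds for some $r>0$ and $b>0$.

If $(2-\delta)/2<b_\delta$ then $H$ is essentially self-adjoint on
$C_c^\infty(\Omega)$.
\end{thm}

\begin{proof}
First choose $a,b>0$ and $\tau>1$ with
\[
(2-\delta)/2\leq a\qquad\mbox{and}\qquad\tau a<b<b_\delta\;.
\]
(If $\delta<2$ one may take $a=(2-\delta)/2$.)
By (\ref{easym}) and the definition of $b_\delta$ there is an $r\leq r_0/3$ such that
\begin{equation}\label{ecomp}
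\tau^{-1}c\,\dG^{\,\delta}I\leq C\leq\tau\,c\,\dG^{\,\delta}I
\qquad\mbox{on }\Gamma_{3r}
\end{equation}
and (\ref{ehardy}) holds on $\Gamma_{3r}$ with the constant $b$.
By mollification it then holds for all functions in $W^{1,2}_c(\Gamma_{3r})$.
Set
\[
w=(\dG\wedge r)^a\;,\qquad\zeta=1\wedge(2-\dG/r)_+\;,\qquad\theta=c^{1/2}\zeta\;,
\]
with $\theta=0$ wherever $\zeta=0$.
Since $c$ is Lipschitz and is bounded above and away from zero on $\Gamma_{3r}$,
the constant $K=\|\dG^{\,\delta/2}\,\nabla\theta\|_\infty$ is finite.

Secondly, $\nabla w=0$ almost everywhere outside $\Gamma_r$, and $\theta=c^{1/2}$
on $\Gamma_r$.
So the upper bound in (\ref{ecomp}) shows that $g=|\nabla w|_C$ satisfies
\begin{equation}\label{eg}
g\leq a\,\tau^{1/2}\,\theta\,\dG^{\,\delta/2-1}\,w\;.
\end{equation}
On $\Gamma_r$ the power of $\dG$ on the right is $a+\delta/2-1\geq0$.
Hence $g$ is bounded.

Thirdly, if $\psi\in W^{1,2}_c(\Omega)$ then $\theta\psi\in W^{1,2}_c(\Gamma_{3r})$.
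The Hardy inequality, the Leibniz rule and the lower bound in (\ref{ecomp}) give
\begin{equation}\label{etheta}
b\,\|\dG^{\,\delta/2-1}\theta\psi\|_2\leq\|\dG^{\,\delta/2}\,\nabla(\theta\psi)\|_2
\leq\tau^{1/2}h(\psi)^{1/2}+K\,\|\psi\|_2\;.
\end{equation}
Put $\gamma=\tau a/b<1$.
Then (\ref{eg}), (\ref{etheta}) and the Cauchy--Schwarz inequality yield
\[
\|g\,w^{-1}\psi\|_2^2\leq\big(\gamma\,h(\psi)^{1/2}+K\,\|\psi\|_2\big)^2
\leq h(\psi)+K^2(1-\gamma^2)^{-1}\|\psi\|_2^2\;.
\]
This is (\ref{eweak}), and Proposition~\ref{pcrit} applies.
\end{proof}

\section{Summary and comments}\label{S5}

The proof explains the condition $(2-\delta)/2<b_\delta$ as the requirement that
there be room for an exponent $a$.
The bound $a\geq(2-\delta)/2$ makes $\|g\varphi\|_2$ finite, and the bound
$a<b_\delta$ lets the Hardy inequality cancel it.
The asymptotic condition (\ref{easym}) is needed only to obtain (\ref{ecomp})
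with $\tau a<b_\delta$, so this weaker assumption already suffices.

In comparison with \cite{Rob}, the function $\eta_\varepsilon$ replaces the
cut-off at infinity (Corollary~2.3 there) as well as the Agmon weight and the
dyadic summation (Theorem~4.1).
The estimate (\ref{etheta}) replaces the two successive extensions of the Hardy
inequality (Lemmas~3.3 and~5.1).
The interior analysis (Lemma~3.1 and Proposition~3.2) is not needed at all.

The criteria of \cite{CT,MT,PRS} do not contain Theorem~\ref{tmain} as they stand.
To adapt them one would have to admit Lipschitz metrics and convert
(\ref{ehardy}) into an inequality for the distance to the boundary in the metric
$C^{-1}$.
For unbounded $\Gamma$ the argument of \cite{CT} also requires a further cut-off
and a further limit, as in \cite{MT}.
The proof above needs no intrinsic distance, has no shell terms, and takes one
limit whether or not $\Gamma$ is bounded.

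Two other criteria of \cite{Rob} follow in the same way.
Suppose only that $C\leq\kappa\,\dG^{\,\delta}I$ on $\Gamma_{3r}$.
If $\delta\geq2$ take $w=\dG\wedge r$.
Then $g/w$ is bounded, so (\ref{eweak}) is trivial and no Hardy inequality is
required (\cite{Rob}, Corollary~2.5).
If $\delta<2$ assume in addition that
$h(\psi)\geq\kappa\,b^2\,\|\dG^{\,\delta/2-1}\psi\|_2^2$ for
$\psi\in C_c^\infty(\Gamma_{3r})$, with $b>a=(2-\delta)/2$.
Then $w=(\dG\wedge r)^a$ has bounded $g$ and, for $\psi\in W^{1,2}_c(\Omega)$,
\[
\|g\,w^{-1}\psi\|_2\leq(a/b)\,h(\zeta\psi)^{1/2}
\leq(a/b)\,h(\psi)^{1/2}+\nu^{1/2}r^{-1}\|\psi\|_2\;.
\]
Again (\ref{eweak}) follows, and one recovers Theorem~4.1 of \cite{Rob}.

Finally, although Proposition~\ref{pcrit} allows the coefficient one in front of
$h$, our verification of (\ref{eweak}) uses $\gamma<1$.
Like \cite{Rob}, therefore, we do not decide the borderline case
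$b_\delta=(2-\delta)/2$ under the hypothesis (\ref{easym}).

\end{document}
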